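\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}{Open problem}

\newcommand{\Def}[1]{\textbf{#1}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZO}{\{0,1\}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ScP}{\mathcal{S}_\preceq}
\newcommand{\Scl}{\mathcal{S}_{\mathsf{lex}}}
\newcommand{\Bases}{\mathcal{B}}
\newcommand{\Com}{\mathcal{C}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
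\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\diag}{diag}

\title[Standard complexes and switching games]
{Standard complexes of matroids\\ and switching games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The standard complex of a matroid records the standard monomials of the
vanishing ideal of its bases. We show that the lexicographic standard complexes
of planar graphs and of transversal matroids are universal: every simplicial
complex occurs as a link and, after suspension, as a wedge summand. Recognizing
their faces is $\PSPACE$-complete, so the bijective description known for
lattice path matroids has no efficient extension to either class unless
$\NP=\PSPACE$. In contrast, an ordered analogue of Lehman's theorem on the
Shannon switching game yields the dimension, and an explicit face of each size,
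for every matroid.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A matroid with an ordered groundset carries two classical simplicial complexes,
the independence complex and the broken circuit complex. Both are shellable and
hence homotopy equivalent to wedges of spheres. Their face numbers can be read
off from the Tutte polynomial, and a few evaluations of the rank function tell
whether a set is a face; see~\cite{Bjo}. Engstr\"om, Sanyal, and
Stump~\cite{ESS} added a third complex to this list. It comes from Gr\"obner
basis theory and, like the other two, obeys a deletion-contraction recurrence.
In this paper we ask how much of the classical picture holds for it. We find
that its dimension is given by a min-max formula, whereas its topology is
essentially arbitrary and its faces are intractable, already for planar graphs.

Let $V\subseteq\ZO^n$ and fix a term order $\preceq$ on $\R[x_1,\dots,x_n]$. A
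monomial is \Def{standard} if it is not the leading monomial of a polynomial
vanishing on $V$. The supports of the standard monomials form the
\Def{standard complex} $\ScP(V)$. If $V$ consists of the characteristic vectors
of the bases $\Bases(M)$ of a matroid $M$ on $[n]=\{1,\dots,n\}$, then one
writes $\ScP(M)$. By~\cite[Sect.~2]{ESS}, this complex has as many faces as $M$
has bases, its faces are independent, and it equals $\ScP(M^*)$.

We write $\Scl$ for the lexicographic order with $x_1\succ\dots\succ x_n$. For
this order there is a canonical bijection $\Lambda_M:\Bases(M)\to\Scl(M)$, and
the main result of~\cite{ESS} computes it for lattice path matroids by a simple
rule for marking steps. The complexes of uniform matroids had been determined
earlier in~\cite{ARS,HR}. The method of~\cite{ESS} is set up for any class of
matroids that is closed under deleting and contracting the largest element.
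This raises two questions: which other classes admit an explicit description,
and what can be said about the complexes in general?

Our first result holds for all matroids. Call a set \Def{bi-independent} if it
is independent in both $M$ and $M^*$. All faces of $\ScP(M)$ have this
property, but the converse fails. We order sets like their monomials, so that
$\sigma\prec\tau$ if the smallest element in which they differ belongs
to~$\tau$.

\begin{theorem}\label{thm:dim}
Let $M$ be a matroid on $[n]$. If $M$ has a bi-independent set of size $k$,
then the lexicographically smallest one is a face of $\Scl(M)$. In particular,
$\dim\Scl(M)=d(M)-1$ for every ordering of the groundset, where
\[
  d(M) \ := \ \max_{B,B'\in\Bases(M)}|B\setminus B'|
  \ = \ \min_{X\subseteq[n]}\ \rk_M(X)+\rk_{M^*}([n]\setminus X)\,.
\]
\end{theorem}

These faces can be found in polynomial time by weighted matroid intersection.
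The number $d(M)$ is the VC-dimension of $\Bases(M)$. For general
configurations, the VC-dimension only bounds the size of a face from above;
see~\cite{ARS,MR}.

We use the known description of $\Scl(V)$ by a two-player game, which we recall
in Section~\ref{sec:game}. For matroids it resembles the Shannon switching
game, except that the order of the moves is fixed in advance. Lehman~\cite{Leh}
proved that the second player in Shannon's game can secure a basis precisely if
there are two disjoint bases. Theorem~\ref{thm:dim} is an ordered counterpart:
precisely in this case, and whatever the order, one can concede the decisions
on all elements of a suitable basis to an opponent and still end with a basis.
The proof is in Section~\ref{sec:lex}.

The second part of the paper contains our main result. Recall that the
\Def{link} of a face $\tau_0$ in a complex $K$ is
$\lk_K(\tau_0)=\{\tau\setminus\tau_0:\tau_0\subseteq\tau\in K\}$.

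\begin{theorem}\label{thm:universal}
For every nonempty $V\subseteq\ZO^m$ there are a matroid $M$ with an ordered
groundset and a face of $\Scl(M)$ whose link is $\Scl(V)$. The matroid can be
chosen to be the cycle matroid of a planar graph, and it can be chosen to be
transversal.
\end{theorem}

Every simplicial complex is of the form $\Scl(V)$. Moreover, series extensions
turn links into wedge summands. We write $\Sigma^k$ for the $k$-fold
suspension.

\begin{corollary}\label{cor:topology}
For every finite simplicial complex $\Delta$ with at least one vertex there are
a matroid $M$, a number $k$, and a complex $Y$ such that
\[
  \Scl(M)\ \simeq\ \Sigma^k\Delta\ \vee\ Y\,.
\]
Again, $M$ can be chosen to be the cycle matroid of a planar graph, or to be
transversal.
\end{corollary}

Thus standard complexes need not be shellable, and every finite abelian group
occurs as a summand of their homology. The construction is efficient, which has
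the following consequence.

\begin{corollary}\label{cor:pspace}
Deciding whether $\tau\in\Scl(M)$ is $\PSPACE$-complete for each of the
following classes of ordered matroids:
\begin{enumerate}[\rm(i)]
\item cycle matroids of planar graphs;
\item transversal matroids, given by a presentation;
\item cycle matroids of graphs of pathwidth at most $w_0$, for some absolute
constant $w_0$.
\end{enumerate}
Unless $\NP=\PSPACE$, none of these classes admits a polynomial-time computable
map from $\Bases(M)$ onto $\Scl(M)$. In particular, this applies to
$\Lambda_M$.
\end{corollary}

Lattice path matroids are transversal, so (ii) concerns the most immediate
extension of~\cite{ESS}. Part (iii) separates the standard complex from the
usual deletion-contraction invariants, since the Tutte polynomial of a graph of
bounded treewidth can be computed in polynomial time~\cite{And,Nob}.
Theorem~\ref{thm:universal} and its corollaries are proved in
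Section~\ref{sec:graphs}. They concern lexicographic orders only. For other
term orders we determine just the dimension, and only for matroids
representable in characteristic zero (Proposition~\ref{prop:allorders}).

\section{$0/1$-configurations and a switching game}\label{sec:game}

We identify points of $\ZO^n$ with subsets of $[n]$ and abbreviate $X\cup\{t\}$
and $X\setminus\{t\}$ by $X+t$ and $X-t$. Other totally ordered groundsets are
identified with $[n]$ in the obvious way. For matroids we follow
Oxley~\cite{Oxl}. For $V\subseteq\ZO^n$ and $a\in\ZO$, let
$V^a=\{v\in\ZO^{n-1}:(v,a)\in V\}$.

\begin{lemma}[{\cite[Thm.~4.3]{ARS}, \cite[Lem.~3.1]{ESS}}]\label{lem:rec}
Let $V\subseteq\ZO^n$ with $n\ge1$ and let $\tau\subseteq[n-1]$. Then
\begin{align*}
  \tau\in\Scl(V) &\iff \tau\in\Scl(V^0)\cup\Scl(V^1)\,,\\
  \tau+n\in\Scl(V) &\iff \tau\in\Scl(V^0)\cap\Scl(V^1)\,.
\end{align*}
Here $\Scl(\emptyset)=\emptyset$, and $\Scl(V)=\{\emptyset\}$ if $V$ is a
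single point.
\end{lemma}

For $\tau\subseteq[n]$, the \Def{game} $(V,\tau)$ is played by \Def{Builder}
and \Def{Spoiler}. The elements come up in the order $n,n-1,\dots,1$, and each
is either \Def{taken} or \Def{refused}. Spoiler decides on the elements of
$\tau$ and Builder on all others. Builder wins if the set of taken elements
belongs to $V$. For $V=\Bases(M)$ we speak of the game $(M,\tau)$. This is a
reformulation of order shattering~\cite{ARS} and of the $0/1$-case of the lex
game of Felszeghy, R\'ath, and R\'onyai~\cite{FRR}. Induction on $n$ turns
Lemma~\ref{lem:rec} into the following statement.

\begin{proposition}\label{prop:game}
A set $\tau$ is a face of $\Scl(V)$ if and only if Builder has a winning
strategy in the game $(V,\tau)$.
\end{proposition}

\begin{example}
For the uniform matroid $U_{2,4}$, Builder needs exactly two elements to be
taken. He wins for $\tau=\{2,4\}$ by always doing the opposite of what Spoiler
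just did. He loses for $\tau=\{2,3\}$, since Spoiler can copy his first move
twice. The facets of $\Scl(U_{2,4})$ are $\{2,4\}$ and $\{3,4\}$, although all
pairs are bi-independent.
\end{example}

\begin{corollary}\label{cor:complex}
If $V\subseteq\ZO^n$ is a simplicial complex, then $\Scl(V)=V$.
\end{corollary}
\begin{proof}
If $\tau\in V$, then Builder wins by refusing all his elements. Otherwise
Spoiler wins by taking all of $\tau$.
\end{proof}

\section{Lex order, quotients, and suspensions}\label{sec:lex}

Lemma~\ref{lem:rec} analyzes the first move of the game. To prove
Theorem~\ref{thm:dim} we analyze the last move instead, and this leads from
matroids to pairs of matroids.

Let $N$ and $Q$ be matroids on the same ordered groundset $E$. Recall that $Q$
is a \Def{quotient} of $N$ if $\cl_N(X)\subseteq\cl_Q(X)$ for all
$X\subseteq E$. This relation is preserved by direct sums, and by restricting
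to or contracting the same set in both matroids. It also implies that $Q/t$ is
a quotient of $N\backslash t$ for $t\in E$. We set
\begin{align*}
  V(N,Q) \ &:=\ \{Z\subseteq E : Z \text{ is independent in } N
                 \text{ and spanning in } Q\}\,,\\
  \Com(N,Q) \ &:=\ \{\tau\subseteq E : \tau \text{ is independent in } N
                 \text{ and in } Q^*\}\,.
\end{align*}
By the matroid intersection theorem of Edmonds~\cite{Edm}, the largest size of
a member of $\Com(N,Q)$ is the minimum of $\rk_N(X)+\rk_{Q^*}(E\setminus X)$
over $X\subseteq E$.

\begin{lemma}\label{lem:quotient}
Let $Q$ be a quotient of $N$ and let $\tau$ be the lexicographically smallest
member of $\Com(N,Q)$ of size $k$. Then $\tau\in\Scl(V(N,Q))$.
\end{lemma}
\begin{proof}
We use induction on $|E|$, the case $E=\emptyset$ being trivial. Let
$t=\min E$ be the element that is played last.

Suppose first that $t\notin\tau$. Since $(Q/t)^*=Q^*\backslash t$, the family
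$\Com(N\backslash t,Q/t)$ consists of the members of $\Com(N,Q)$ that
avoid~$t$. By induction, Builder can arrange that the set $Z\subseteq E-t$
taken before the last move is independent in $N$ and that $Z+t$ spans~$Q$. If
$Z$ spans $Q$, he refuses~$t$. Otherwise $t\notin\cl_Q(Z)$ and hence
$t\notin\cl_N(Z)$, and he takes~$t$. In both cases he wins.

Suppose now that $t\in\tau$. By the minimality of $\tau$, no member of
$\Com(N,Q)$ of size $k$ avoids~$t$. So $\tau-t$ is a largest member of
$\Com(N\backslash t,Q/t)$, and there is a partition $E-t=X\sqcup Y$ with
\[
  \rk_N(X)+\rk_{Q^*}(Y)\ =\ k-1\ =\ |\tau\cap X|+|\tau\cap Y|\,.
\]
Hence $\tau\cap X$ is a basis of $N|X$ and $\tau\cap Y$ is a basis of $Q^*|Y$.
As $\tau$ is independent in $N$ and in $Q^*$, we get $t\notin\cl_N(X)$ and
$t\notin\cl_{Q^*}(Y)$. By duality, the latter means that $t\in\cl_Q(X)$.
Consider the matroids
\[
  N' \ :=\ N|X\,\oplus\,N/(X+t)
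  \qquad\text{and}\qquad
  Q' \ :=\ Q|X\,\oplus\,Q/(X+t)
\]
on $E-t$. Then $Q'$ is a quotient of $N'$, and its dual is
$Q^*|Y\oplus Q^*/(Y+t)$.

Since $t\notin\cl_N(X)$, adding $t$ to an independent set of $N'$ gives an
independent set of $N$. Since $(\tau\cap X)+t$ is a basis of $N|(X+t)$, the set
$\tau-t$ is independent in $N'$. With $X$ and $Y$ interchanged, the same two
statements hold for $(Q')^*$ and $Q^*$. It follows that $\tau-t$ is the
lexicographically smallest member of $\Com(N',Q')$ of size $k-1$.

By induction, Builder can arrange that the set $Z$ taken before the last move
lies in $V(N',Q')$. Then $Z+t$ is independent in $N$. The closure $\cl_Q(Z)$
contains $X$, therefore $t$, and therefore $Y$. Thus both $Z$ and $Z+t$ lie in
$V(N,Q)$, and Spoiler's last move does not matter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Apply Lemma~\ref{lem:quotient} with $N=Q=M$. Then $V(M,M)=\Bases(M)$, and
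$\Com(M,M)$ is the family of bi-independent sets. These are precisely the
subsets of the sets $B\setminus B'$ for $B,B'\in\Bases(M)$, and they include
all faces of $\Scl(M)$. The second formula for $d(M)$ is Edmonds' theorem.
\end{proof}

\begin{example}
Label the edges $dc,db,da,ca,bc,ab$ of the complete graph on $\{a,b,c,d\}$ by
$1,\dots,6$. The bi-independent sets of size three are the Hamiltonian paths,
and the smallest is $\tau=\{3,5,6\}$. Builder wins by taking $4$ if and only if
$6$ was refused and then completing a spanning tree with edges from $\{1,2\}$.
\end{example}

In characteristic zero, the dimension does not depend on the term order at all.
The argument uses the Laplace expansion behind the multiple exchange property
of vector configurations; compare~\cite{Gre}.

\begin{proposition}\label{prop:allorders}
If $M$ is representable over a field of characteristic zero, then
$\dim\ScP(M)=d(M)-1$ for every term order $\preceq$.
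\end{proposition}
\begin{proof}
Let $d=d(M)$. All faces are bi-independent, and the standard monomials span the
functions on $\Bases(M)$. So it suffices to show, for $d\ge1$, that the
monomials of degree less than $d$ do not span these functions. Choose bases
with $|B\setminus B'|=d$. By restricting functions to the bases that lie
between $B\cap B'$ and $B\cup B'$, we may assume that $B$ and $B'$ partition
the groundset. Let $A$ be a $d\times 2d$-matrix representing $M$ and set
\[
  f(\x)\ :=\ \det\begin{pmatrix}A\diag(\x)\\ A\end{pmatrix}
  \ =\ \sum_{|S|=d}c_S\prod_{i\in S}x_i\,,
  \qquad c_S=\pm\det A_S\,\det A_{[2d]\setminus S}\,.
\]
The coefficients $c_S$ are supported on bases, and $c_B\neq0$. Subtracting the
lower block from the upper one shows that $f(\mathbf{1}+\x)=f(\x)$. Comparing
coefficients gives $\sum_{S\supseteq\tau}c_S=0$ whenever $|\tau|<d$. So the
$0/1$-matrix that evaluates the monomials of degree less than $d$ at the bases
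has rank less than $|\Bases(M)|$. This rank is the same over all fields of
characteristic zero.
\end{proof}

\begin{openproblem}
Does Proposition~\ref{prop:allorders} hold for all matroids?
\end{openproblem}

We close this section with the step from links to homotopy types. Let
$\tau_0\in\Scl(M)$. For every $v\in\tau_0$, add a new element $v'$ in series
with $v$, to be played immediately before~$v$, and call the resulting matroid
$M'$. A set is a basis of $M'$ if it meets every pair $\{v,v'\}$ and becomes a
basis of $M$ when each full pair is replaced by $v$ and each half pair is
discarded.

\begin{lemma}\label{lem:series}
Suppose that the link $L$ of $\tau_0$ in $\Scl(M)$ has a vertex. Then
$\Scl(M')\simeq\Sigma^{|\tau_0|}L\vee Y$ for some complex $Y$.
\end{lemma}
\begin{proof}
Let $\tau\in\Scl(M')$ contain $v\in\tau_0$. Since Spoiler may refuse $v$, we
have $v'\notin\tau$, and a winning strategy always takes $v'$. This has two
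consequences.

First, the link of $\tau_0$ in $\Scl(M')$ is again $L$, since taking all
elements $v'$ leaves the game on~$M$. Second, $\tau-v+v'\in\Scl(M')$. Indeed,
$v$ and $v'$ are consecutive and exchanging them is an automorphism of $M'$. So
Builder can take $v$ and treat Spoiler's decision on $v'$ as a decision on~$v$.

Write $\tau_0=\{v_1,\dots,v_k\}$ and let $L_j$ be the link of
$\{v_1,\dots,v_j\}$ in $\Scl(M')$. Let $D_j$ consist of the faces of $L_{j-1}$
that avoid $v_j$. Then $L_{j-1}$ is the mapping cone of the inclusion
$L_j\hookrightarrow D_j$. By the second consequence, $D_j$ contains the cone
over $L_j$ with apex $v_j'$. The inclusion is therefore null-homotopic, and
$L_{j-1}\simeq D_j\vee\Sigma L_j$. As $L_0=\Scl(M')$ and $L_k=L$, and as
suspension distributes over wedges, the claim follows.
\end{proof}

\section{Standard complexes for graphic and transversal matroids}
\label{sec:graphs}

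In this section, we simulate the game on an arbitrary configuration by the game
on the spanning trees of a graph. Fix a Boolean formula $\varphi$ in
conjunctive normal form in the variables $y_1,\dots,y_m$, with at least one
clause and no empty clause. Let
\[
  V_\varphi\ :=\ \{a\in\ZO^m : a \text{ does not satisfy } \varphi\}\,.
\]
Every nonempty $V\subseteq\ZO^m$ with $m\geq1$ is of this form, with one clause
for each point of $V$.

A \Def{network} is a graph with a source and a sink. We write $A\cdot B$ for
the series composition and $A\parallel B$ for the parallel composition of two
networks, and we regard an edge as a network. A \Def{switch} $s$ is a pair of
edges $s^0,s^1$. We use a \Def{variable switch} $y_i$ for each variable and two
kinds of \Def{inner switches}: one switch $o$ for each occurrence of a literal
in $\varphi$, and switches $g_2,\dots,g_\ell$ for each clause with $\ell$
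literals.

\begin{definition}[The network of a formula]\label{def:network}
The \Def{block} of the variable $y_i$ is
\[
  Y_i\ :=\ \Big(y_i^1\cdot\prod_{o \text{ occurrence of }\neg y_i}o^0\Big)
  \ \parallel\
  \Big(y_i^0\cdot\prod_{o \text{ occurrence of } y_i}o^0\Big)\,.
\]
The \Def{block} of a clause with occurrences $o_1,\dots,o_\ell$ is $C_\ell$,
where
\[
  C_1:=o_1^1 \qquad\text{and}\qquad
  C_j:=(g_j^1\cdot o_j^1)\parallel(g_j^0\cdot C_{j-1})\,.
\]
Put $Y_1,\dots,Y_m$ and then the blocks of all clauses in series. The graph
$H_\varphi$ is obtained by identifying the source and the sink of this network
to a single vertex, the \Def{root}~$\rho$.
\end{definition}

The switches partition the edges of $H_\varphi$. Encoding a formula by paths
that must avoid given pairs is an idea of Gabow, Maheshwari, and
Osterweil~\cite{GMO}. Pairs are not a matroid constraint on cycles, and our
task is to enforce them through the order of play.

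\subsection{Simple version of main theorem}

Subdivide every edge $e$ of $H_\varphi$ by a new vertex~$v_e$. One half keeps
the name $e$ and is called a \Def{switch edge}. The other half is a
\Def{test edge}. Then add \Def{spare edges}: one between $v_{s^0}$ and
$v_{s^1}$ for each switch $s$, and one from $\rho$ to each other vertex of
$H_\varphi$. We call the resulting graph $G_\varphi$; see
Figure~\ref{fig:switch}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
  \draw[dashed,thick] (0,1.2)--(2,1.2);
  \draw[dashed,thick] (0,0)--(2,0);
  \draw[line width=2.2pt] (2,1.2)--node[above]{$s^1$}(4,1.2);
  \draw[line width=2.2pt] (2,0)--node[below]{$s^0$}(4,0);
  \draw[gray,thick] (2,0)--(2,1.2);
  \foreach \p in {(0,0),(0,1.2),(4,0),(4,1.2)} {\fill \p circle (.08);}
  \draw[fill=white] (2,1.2) circle (.08) node[above=2pt]{$v_{s^1}$};
  \draw[fill=white] (2,0) circle (.08) node[below=2pt]{$v_{s^0}$};
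\end{tikzpicture}
\caption{A switch in $G_\varphi$ with its test edges (dashed) and its spare
edge (gray). Each black vertex equals $\rho$ or is joined to $\rho$ by a spare
edge.}
\label{fig:switch}
\end{figure}

We number the edges decreasingly so that they are played in five phases:
\begin{enumerate}[\rm(1)]
\item the edges $y_m^1,y_m^0,y_{m-1}^1,y_{m-1}^0,\dots,y_1^1,y_1^0$, in this
order;
\item the edges $s^1$ of the inner switches;
\item the edges $s^0$ of the inner switches;
\item the test edges;
\item the spare edges.
\end{enumerate}
Within each of the last four phases the order is arbitrary. Let $\tau_0$ be the
set of edges in phases (2) and (4), and identify $i\in[m]$ with the edge
$y_i^1$.

\begin{theorem}[Simple version]\label{thm:simple}
Let $M$ be the cycle matroid of $G_\varphi$. Then
\[
  \lk_{\Scl(M)}(\tau_0)\ =\ \Scl(V_\varphi)\,.
\]
\end{theorem}

For $V_\varphi=\emptyset$ this means that $\tau_0$ is not a face. The test
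edges give Spoiler two threats. By refusing all of them, he cuts off any switch
of which no edge was taken. By taking all of them, he closes every cycle of
$H_\varphi$ whose switch edges were taken.

\begin{example}
Let $\varphi=(y_1\vee y_2)\wedge\neg y_2$ and call the three occurrences
$p,q,u$. The network is
\[
  \big(y_1^1\parallel (y_1^0\cdot p^0)\big)\cdot
  \big((y_2^1\cdot u^0)\parallel (y_2^0\cdot q^0)\big)\cdot
  \big((g_2^1\cdot q^1)\parallel (g_2^0\cdot p^1)\big)\cdot u^1\,.
\]
The only cycle of $H_\varphi$ that uses at most one edge of each switch is
$y_1^1,y_2^0,q^0,g_2^0,p^1,u^1$. It corresponds to the only satisfying
assignment $(1,0)$. The graph $G_\varphi$ has $21$ vertices and $38$ edges. The
face $\tau_0$ has $16$ elements, and its link consists of the two isolated
points $y_1^1$ and $y_2^1$.
\end{example}

\subsection{General version of main theorem}

To reach planar graphs and transversal matroids, we isolate the properties of
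$G_\varphi$ and of its cycle matroid that are needed.

\begin{definition}\label{def:realization}
A \Def{realization} of $H_\varphi$ is a graph $G$ whose edges are partitioned
into switch edges, test edges, and spare edges such that:
\begin{enumerate}[\rm(R1)]
\item The switch and test edges form a subdivision of $H_\varphi$. The path
that replaces an edge $e$ contains exactly one switch edge, again called $e$.
\item The spare edges form a spanning forest of $G$ with one component $R$
containing $\rho$ and one further component $L_s$ for each switch $s$. Both
$s^0$ and $s^1$ join $L_s$ to $R$.
\end{enumerate}
A matroid on the edges of $G$ is \Def{adapted} if:
\begin{enumerate}[\rm({A}1)]
\item Every spanning tree of $G$ is a basis.
\item In the spanning subgraph given by a basis, the component of $\rho$ is a
tree and no other component is a tree.
\end{enumerate}
\end{definition}

The graph $G_\varphi$ is a realization, and the cycle matroid of a realization
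is adapted. A second example is the transversal matroid $T(G)$ presented by the
sets of edges at the vertices other than $\rho$. Its bases are the edge sets
that can be matched bijectively to these vertices, each edge to one of its
ends. For a spanning tree, match each edge to the end farther from $\rho$. This
gives (A1). In a basis, each component has as many edges as it has vertices
other than $\rho$. This gives (A2).

The order of play and the set $\tau_0$ are defined for any realization as
before.

\begin{theorem}[General version]\label{thm:general}
Let $M$ be an adapted matroid on a realization of $H_\varphi$. Then
\[
  \lk_{\Scl(M)}(\tau_0)\ =\ \Scl(V_\varphi)\,.
\]
\end{theorem}

Definition~\ref{def:realization} allows a path of spare edges to cross a path
of test edges at a vertex. For this reason, planarity requires no assumption on
$\varphi$.

\begin{proposition}\label{prop:planar}
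The graph $H_\varphi$ has a planar realization, which can be constructed from
$\varphi$ in polynomial time.
\end{proposition}

\begin{remark}
Geelen, Gerards, and Whittle~\cite{GGW} proved that a minor-closed class of
matroids representable over a fixed finite field either has bounded
branch-width or contains the cycle matroids of all planar graphs. So
Theorem~\ref{thm:universal} and Corollary~\ref{cor:topology} hold within every
such class of unbounded branch-width.
\end{remark}

The description in~\cite{ESS} orders the groundset along the lattice paths,
while our construction depends on choosing the order freely. This leaves the
following question.

\begin{openproblem}
How hard is it to recognize the faces of $\Scl(M)$ if $M$ is a lattice path
matroid, or a series-parallel matroid, with an arbitrarily ordered groundset?
\end{openproblem}

\subsection{Proof of Theorems~\ref{thm:simple} and~\ref{thm:general}}

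Theorem~\ref{thm:simple} is a special case of Theorem~\ref{thm:general}. We fix
a realization $G$ and an adapted matroid $M$, and we write $T$ for the set of
test edges and $P$ for the set of spare edges.

A \Def{setting} is a set $Z$ that consists of exactly one edge from each
switch. Its \Def{assignment} is the point $a\in\ZO^m$ with $y_i^{a_i}\in Z$ for
all $i$. By (R2),
\begin{equation}\label{eq:tree}
  Z\cup P \text{ is a spanning tree of $G$ for every setting $Z$.}
\end{equation}

\begin{lemma}\label{lem:settings}
If $a\in V_\varphi$, then every setting with assignment $a$ is a forest in
$H_\varphi$. If $a\notin V_\varphi$, then some setting with assignment $a$
contains a cycle through $\rho$.
\end{lemma}
\begin{proof}
A cycle of $H_\varphi$ is either a cycle of the network in
Definition~\ref{def:network} or a path from its source to its sink. A cycle of
the network traverses both branches of some parallel composition. These
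branches begin with the two edges of one switch, so no setting contains such a
cycle.

Suppose that a setting $Z$ with assignment $a$ contains a path from source to
sink. In the block of each clause, the path uses $o^1$ for some occurrence $o$,
and so $o^0\notin Z$. If $o$ is an occurrence of $y_i$, then $o^0$ lies on the
branch of $Y_i$ that begins with $y_i^0$. The path thus uses $y_i^1$, and
$a_i=1$. Likewise $a_i=0$ if $o$ is an occurrence of $\neg y_i$. Hence $a$
satisfies $\varphi$.

Conversely, let $a$ satisfy $\varphi$. Choose $o^1$ for the occurrences that
are true under $a$ and $o^0$ for the others. Then the branch of $Y_i$ that
begins with $y_i^{a_i}$ is complete. In each clause, set the switches $g_j$ so
that they lead to a true occurrence. This gives a path from source to sink.
\end{proof}

\begin{lemma}\label{lem:forced}
Let $\tau\supseteq\tau_0$, and consider a play of the game $(M,\tau)$ in which
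Builder follows a winning strategy. Let $Z$ be the set of edges taken in phases
{\rm(1)--(3)}. Then:
\begin{enumerate}[\rm(i)]
\item $Z$ contains an edge of every switch;
\item the component of $\rho$ in the subgraph $Z$ of $H_\varphi$ has no cycle;
\item $Z$ contains exactly one edge of every variable switch.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Z$ misses a switch $s$, let Spoiler refuse all test edges. Then no taken
edge leaves the vertex set of $L_s$, and all taken edges inside it are spare.
So the final set has a component that is a tree and avoids $\rho$, contrary
to~(A2). If (ii) fails, let Spoiler take all test edges. By (R1), the component
of $\rho$ in the final set contains a cycle, again contrary to~(A2).

Suppose that both edges of $y_i$ are taken in phase (1). Consider a play with
the same first phase in which Spoiler refuses all edges of phase (2). By (i),
the edge $s^0$ of every inner switch is taken, and so is an edge of every
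variable switch. Hence at least one branch of each of $Y_1,\dots,Y_{i-1}$ is
complete, and so are both branches of $Y_i$. This contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\sigma\in\Scl(V_\varphi)$. In the game $(M,\tau_0\cup\sigma)$, Builder
plays on the edges $y_i^1$ according to a winning strategy for
$(V_\varphi,\sigma)$. For every switch $s$, he takes $s^0$ if and only if $s^1$
was refused. After phase (3), the taken edges form a setting $Z$ whose
assignment lies in $V_\varphi$. By Lemma~\ref{lem:settings} and (R1), the set
$Z\cup T$ is a forest in $G$. Whichever set $T'\subseteq T$ Spoiler takes,
$Z\cup T'$ is therefore a forest. By~\eqref{eq:tree}, it extends by spare edges
to a spanning tree, which is a basis by (A1). Hence
$\tau_0\cup\sigma\in\Scl(M)$.

Conversely, let $\tau_0\subseteq\tau\in\Scl(M)$ and fix a winning strategy for
Builder. We first show that $\sigma:=\tau\setminus\tau_0$ consists of edges
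$y_i^1$ only.
\begin{itemize}
\item If $y_i^0\in\tau$, then Spoiler can repeat the decision made on $y_i^1$,
contrary to Lemma~\ref{lem:forced}(iii).
\item If $s^0\in\tau$ for an inner switch $s$, then Spoiler can refuse both of
its edges, contrary to Lemma~\ref{lem:forced}(i).
\item Let Spoiler refuse all edges in phases (2) and (4). By
Lemma~\ref{lem:forced}, the edges taken before phase (5) form a setting $Z$.
The final basis lies in $Z\cup P$, which is itself a basis by~\eqref{eq:tree}.
So every spare edge has to be taken, and none can belong to $\tau$.
\end{itemize}

Thus $\sigma\subseteq[m]$, and Builder's decisions on the edges $y_i^1$ define
a strategy for the game $(V_\varphi,\sigma)$. Suppose that this strategy can
end in a point $a\notin V_\varphi$. By Lemma~\ref{lem:settings}, some setting
$Z'$ with assignment $a$ contains a cycle through $\rho$. In phase (2), let
Spoiler take precisely the edges that belong to $Z'$. By
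Lemma~\ref{lem:forced}(i), all edges of $Z'$ are taken by the end of phase (3),
contrary to Lemma~\ref{lem:forced}(ii). So the strategy is winning, and
$\sigma\in\Scl(V_\varphi)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal} and its corollaries}

The planar realization rests on the fact that the vertices of a planar graph
can be moved to prescribed positions at the cost of polynomially many bends;
see Pach and Wenger~\cite{PW}. For our networks a shear is enough.

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
Let $H_\varphi$ have $N$ edges. Draw the network in the plane with the parts of
each series composition side by side and the parts of each parallel composition
one above the other. We do this so that every edge is the graph of a piecewise
linear function with $O(N)$ pieces. Move the source and the sink to infinity on
the left and on the right. This embeds $H_\varphi$ in the sphere
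$\R^2\cup\{\infty\}$ with $\rho=\infty$.

In the interior of each edge choose a short segment, such that these segments
have pairwise disjoint projections to the horizontal axis. Number the switches
$1,2,\dots$. A shear $(\xi,\eta)\mapsto(\xi,\eta+h(\xi))$, where $h$ is
piecewise linear with $O(N)$ pieces, turns the two segments of the $k$-th
switch into horizontal segments at height $k$. These are the switch edges.
After a small perturbation that fixes them, no other linear piece is
horizontal, and the vertices of $H_\varphi$ other than $\rho$ have distinct
non-integer heights.

Removing the two switch edges from the horizontal line at height $k$ leaves a
segment and two rays. Add these to the drawing for every $k$. Also add a
horizontal ray to the left from each vertex of $H_\varphi$ other than $\rho$.
Put a vertex wherever an added segment or ray meets the drawing of $H_\varphi$.
The pieces of the added segments and rays are the spare edges, and the
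remaining pieces of $H_\varphi$ are the test edges.

The resulting graph is embedded in the sphere and satisfies (R1). The rays
become paths that meet only at $\rho$, and they form the tree $R$. The segment
at height $k$ becomes the tree $L_s$ of the $k$-th switch $s$. Every vertex
lies on one of these trees, and $s^0$ and $s^1$ join $L_s$ to $R$. So (R2)
holds. There are $O(N^2)$ linear pieces and $O(N)$ heights, and hence $O(N^3)$
vertices. All choices can be made with rational coordinates of polynomial bit
length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We may assume that $m\ge1$ and $V=V_\varphi$. Let $G$ be a planar realization
of $H_\varphi$, and apply Theorem~\ref{thm:general} to the cycle matroid of $G$
and to $T(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:topology}]
By Corollary~\ref{cor:complex} and the preceding proof, $\Delta$ is the link of
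a face $\tau_0$ for the cycle matroid of a planar graph $G$ and for $T(G)$.
Subdivide every edge in $\tau_0$. This preserves planarity, and in both
matroids it is a series extension: a basis contains a half of the subdivided
edge, a single half only serves to cover the new vertex, and two halves act as
the original edge. Now apply Lemma~\ref{lem:series}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pspace}]
In all three classes, bases can be recognized in polynomial time. So the game
$(M,\tau)$ can be solved in polynomial space.

Deciding the truth of a formula
$\mathsf{Q}_my_m\cdots\mathsf{Q}_1y_1\,\varphi$ with quantifiers
$\mathsf{Q}_i\in\{\exists,\forall\}$ is $\PSPACE$-complete~\cite{SM}. Let
$\sigma=\{i:\mathsf{Q}_i=\exists\}$. The formula is true if and only if Spoiler
can win the game $(V_\varphi,\sigma)$. By Theorem~\ref{thm:general}, this
happens if and only if $\tau_0\cup\sigma\notin\Scl(M)$. Since $\PSPACE$ is
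closed under complements, Proposition~\ref{prop:planar} gives (i) and~(ii).

For (iii), join two variables if they occur in a common clause. Atserias and
Oliva~\cite{AO} proved that there is a constant $w$ such that the problem above
remains $\PSPACE$-complete when this graph has pathwidth at most $w$. We may
assume that no clause repeats a literal. A path decomposition of width at most
$w$ can be found in polynomial time~\cite{Bod}. It yields an interval
$I_i\subseteq\R$ for each variable, with no point in more than $w+1$ intervals,
and a point $p_c$ for each clause $c$ that lies in the intervals of its
variables. Choose also $p_i\in I_i$ to the left of the points of all clauses
that contain $y_i$ or $\neg y_i$. We can take all these points to be distinct.

The order of the blocks was used only in Lemma~\ref{lem:forced}(iii), to
connect a cycle to $\rho$. For the cycle matroid every cycle is dependent, so
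any order will do. Put the blocks in series in the order of their points, list
the edges $o^0$ on each branch of $Y_i$ in the order of the points of their
clauses, and form $G_\varphi$.

Assign the vertices of each subdivided block, except for its source and $\rho$,
to the point of the block. Then, for each occurrence $o$ in a clause $c$, move
$v_{o^0}$ and the vertex preceding it on its branch to $p_c$. Each point
receives $O(w)$ vertices, and these have degree $O(w)$. An edge of
$G_\varphi-\rho$ between different points is of one of two kinds. It may be one
of the at most two edges by which a block leaves its source, and then it joins
consecutive points. Or it lies on a branch of some $Y_i$ and stays within
$I_i$, and each branch passes over any position at most twice. So $O(w)$ edges
pass over any position. Hence $G_\varphi-\rho$ has bounded cutwidth, and
$G_\varphi$ has bounded pathwidth.

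Finally, suppose that some map from $\Bases(M)$ onto $\Scl(M)$ can be computed
in polynomial time for all $M$ in one of the three classes. Then a basis that
is mapped to $\tau$ certifies that $\tau$ is a face. So a $\PSPACE$-complete
problem lies in $\NP$.
\end{proof}

\end{document}
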